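# The Complexity of Verifying and Enumerating Hilbert Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hilbert basis of a homogeneous linear Diophantine system is the set of its minimal nonzero solutions over the nonnegative integers. Since it can be exponentially large, the natural question is whether it can be computed in time polynomial in the combined size $N$ of input and output. In this paper we show that it cannot, unless $\mathrm{FPT}=\mathrm{W}[1]$. Under the Exponential Time Hypothesis we obtain the lower bound $N^{\Omega(\log N/\log\log N)}$. The same bounds hold for deciding whether a given list of minimal solutions is complete. They apply even if every equation has the form $x+y=z$ and all extreme rays of the solution cone are supplied with the input. As a second contribution we determine, for every finite set of allowed equation types, whether the enumeration problem is polynomial or subject to these lower bounds.

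## 1 Introduction

Hilbert bases are a basic tool in automated deduction, integer programming and commutative algebra. The nonnegative integer solutions of a system $Ax=0$ form a monoid, and the Hilbert basis is its unique minimal generating set. It is used to compute associative-commutative unifiers, and it describes the generating invariants of a torus action.

Several algorithms for computing it are known [3, 7, 2], but their intermediate results may be far larger than the final answer (see [2]). Two questions therefore arise. Can the Hilbert basis be listed in time polynomial in the size of the system and of the basis? And given a list of minimal solutions, can one decide efficiently whether any is missing?

Some neighbouring problems are known to be hard. Deciding whether a single solution is minimal is coNP-complete, even in unary [6], and counting the minimal solutions is #P-hard [9]. Neither result restricts the running time on systems with a small basis. Pap [15] showed that it is coNP-complete to decide whether given vectors form a Hilbert basis of the cone *they generate*. Such a cone may have exponentially many facets, so her result does not carry over to cones given by equations in nonnegative unknowns.

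The completeness question for a given system was studied by Durand, Hermann and Juban, following Henk and Weismantel [8]. The abstract of their conference paper [5] announces that it is coNP-complete. The abstract of the journal version [6] no longer makes this claim, and says instead that the complexity does not depend on whether the system is supplied along with the set. We know of no later proof of the announcement, and we rely on neither paper.

In this paper we answer both questions negatively, under standard hypotheses. Neither task can be carried out in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$, and both require time $N^{\Omega(\log N/\log\log N)}$ under the Exponential Time Hypothesis. We do not prove coNP-hardness.

A Hilbert basis contains a vector on every extreme ray of the solution cone. One might therefore expect any hardness to come from vertex enumeration for polytopes, whose complexity is a classical question [11]. (For unbounded polyhedra, listing the vertices alone is hard [12].) Our bounds do not depend on that question. In our instances the given list already generates the solution cone and the solution lattice, and it generates twice every solution. Consequently, the bounds also apply to testing whether an affine monoid is normal when both its generators and the inequalities of its cone are known.

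We follow the usual scheme for lower bounds in enumeration, which goes back to Lawler, Lenstra and Rinnooy Kan [14]. One builds an instance whose solutions consist of a known list together with the solutions of a hard problem. Recent results on related completeness problems are due to Babin [1], who proved coNP-completeness for representations of closure systems, and to Kobayashi, Kurita and Wasa [13], who proved a quasipolynomial lower bound for hypergraph dualization under the Exponential Time Hypothesis. Our proofs use neither result.

The difficulty for Hilbert bases is to keep the known list short. We begin with a monoid that has few generators and impose parity conditions on it. These turn each candidate solution of the hard problem into a possible new generator. The monoid is designed so that a single local conflict breaks the whole candidate into known pieces.

Sections 2 and 3 fix notation and define the problems. Section 4 proves the lower bounds for verification. Section 5 treats enumeration and gives the classification by equation types. Section 6 discusses what remains open.

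## 2 Preliminaries

We write $\mathbb N=\{0,1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. Logarithms are binary, and vectors are compared componentwise. The unit vector with index $a$ is $\mathbf 1_a$. For a vector $y$ and a set $U$ of indices, let $y(U)=\sum_{a\in U}y_a$. For a set $H$ of vectors, $\mathbb NH$, $\mathbb ZH$ and $\operatorname{cone}(H)$ denote the monoid, the group and the real cone generated by $H$.

For parameterized complexity we refer to [4]. We use two known hardness results. The first concerns the following problem.

> **Problem:** Grid Tiling
> **Input:** Integers $\kappa,n$ and a nonempty set $R_l\subseteq[n]\times[n]$ for each cell $l$ of the $\kappa\times\kappa$ grid.
> **Question:** Can one choose a pair from each $R_l$ so that vertically adjacent choices agree in the first coordinate and horizontally adjacent choices agree in the second?

**Lemma 2.1** ([4, Theorem 14.28]). *Grid Tiling is $\mathrm W[1]$-hard with parameter $\kappa$.*

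The *Exponential Time Hypothesis* (ETH) states that, for some $\delta>0$, 3SAT on $n$ variables cannot be solved in time $O(2^{\delta n})$. Call a CNF formula *sparse* if every clause has one to three literals, on distinct variables, and every variable occurs one to three times.

**Lemma 2.2** ([10, 17]). *Under ETH there is a $\delta>0$ such that satisfiability of sparse formulae with $n$ variables cannot be decided in time $O(2^{\delta n})$.*

This follows from the sparsification lemma [10] by giving each occurrence of a variable its own copy and linking the copies by a cycle of implications [17].

## 3 Hilbert Bases

For an integer matrix $A$ with $d$ columns, let
$$S(A)=\{x\in\mathbb N^d\mid Ax=0\},\qquad C(A)=\{x\in\mathbb R_{\ge0}^d\mid Ax=0\}.$$
The cone $C(A)$ is rational, so $C(A)=\operatorname{cone}(S(A))$.

A nonzero element of a monoid is *irreducible* if it is not the sum of two nonzero elements. The *Hilbert basis* $\mathcal H(A)$ is the set of irreducible elements of $S(A)$, or equivalently the set of its minimal nonzero elements. It is finite, generates $S(A)$, and is contained in every generating set of $S(A)$; see [16]. We study the following two problems.

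> **Problem:** $\mathrm{CHECK}$
> **Input:** An integer matrix $A$ and a finite set $H\subseteq S(A)$.
> **Question:** Is $H=\mathcal H(A)$?

> **Problem:** $\mathrm{ENUM}$
> **Input:** An integer matrix $A$.
> **Output:** The set $\mathcal H(A)$.

For $\mathrm{CHECK}$, the letter $N$ denotes the size of the input. For $\mathrm{ENUM}$, it denotes the size of the input plus the size of $\mathcal H(A)$. An algorithm for $\mathrm{ENUM}$ is *output-polynomial* if it runs in time $N^{O(1)}$. Numbers are written in binary, but all our lower bounds also hold for unary encoding.

A *sum system* is a system in which every equation has the form $x+y=z$ with three distinct unknowns.

**Definition 3.1.** A pair $(A,H)$ is *nearly complete* if $A$ is a sum system, $H\subseteq\mathcal H(A)$, and every $x\in S(A)$ satisfies $2x\in\mathbb NH$ and $x\in\mathbb ZH$.

For such a pair we have $\operatorname{cone}(H)=C(A)$, so $H$ contains a vector on every extreme ray of $C(A)$.

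The next lemma allows us to work with arbitrary equations.

**Lemma 3.2.** *Given an integer matrix $A_0$ in unary, one can compute in polynomial time a sum system $A$ and a linear map that restricts to a bijection from $S(A_0)$ to $S(A)$. The coefficients of this map are bounded by the size of $A_0$.*

*Proof.* Add unknowns $o_1,o_2,o_3$ with the equations $o_1+o_2=o_3$, $o_2+o_3=o_1$ and $o_3+o_1=o_2$. Their sum forces $o_1=o_2=o_3=0$.

Write each nontrivial equation of $A_0$ as $a_1+\dots+a_s=b_1+\dots+b_t$, repeating unknowns as necessary. Introduce fresh unknowns for the partial sums by $p_{i-1}+a_i=p_i$ and $q_{i-1}+b_i=q_i$, where $p_0$ and $q_0$ stand for $o_1$. Then replace the equation by $p_s+o_2=q_t$. Every new unknown is a nonnegative integer combination of the old ones, so each solution extends in exactly one way. ∎

## 4 Complexity Results

**Theorem 4.1.** *The following hold even for algorithms that are only required to work on nearly complete pairs.*

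- *$\mathrm{CHECK}$ is not solvable in polynomial time unless $\mathrm{FPT}=\mathrm W[1]$.*
- *Under ETH there is an $\varepsilon>0$ such that $\mathrm{CHECK}$ is not solvable in time $O(N^{\varepsilon\log N/\log\log N})$.*

Both statements come from one construction. We describe its input in Section 4.1, carry it out in Section 4.2, and apply it twice in Section 4.3.

### 4.1 Conflict Structures

Let $D_1,\dots,D_k$ with $k\ge2$ be disjoint nonempty finite sets, called *blocks*. The elements of their union $D$ are *items*. We regard $y\in\mathbb N^D$ as a multiset containing $y_a$ *tokens* of item $a$.

There are also $m\ge1$ *tests*, and test $e\in[m]$ has a nonempty *scope* $S_e\subseteq[k]$. For $\tau\in\mathbb N^m$ put
$$|\tau|=\sum_{e}\tau_e,\qquad \operatorname{ld}_l(\tau)=\sum_{e:\,l\in S_e}\tau_e .$$
Informally, $\tau_e$ counts the conflicts found by test $e$, and each of them occupies one token from every block in $S_e$.

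**Definition 4.2.** A *conflict structure* $\Gamma$ consists of blocks and tests as above, together with the following data.

- A list $\mathcal I$ of inequalities $c\cdot\tau\le c'\cdot y$ with $c\in\mathbb N^m$ and $c'\in\mathbb N^D$. It includes the *load inequalities* $\operatorname{ld}_l(\tau)\le y(D_l)$ for all $l\in[k]$. We write $T$ for its set of solutions $(y,\tau)\in\mathbb N^D\times\mathbb N^m$.
- A finite set $G\subseteq T$, whose elements are called *packs*.

These data must satisfy two conditions.

- **(P1)** Every pack $(g,\tau)$ has $\tau\ne0$ and $g(D_l)=\operatorname{ld}_l(\tau)$ for all $l$. Moreover, $g$ vanishes on at least one block.
- **(P2)** Every element of $T$ is a sum of zero or more packs and one vector $(y',0)$ with $y'\in\mathbb N^D$.

We write $\|\Gamma\|$ for the size of $\Gamma$ in unary. The set $T$ is *monotone*: one stays in $T$ when increasing $y$ or decreasing $\tau$ within $\mathbb N^m$.

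A *selection* is a tuple $\sigma\in D_1\times\dots\times D_k$, and we put $\chi_\sigma=\sum_l\mathbf 1_{\sigma_l}$. The selection is *refuted by test $e$* if $\bigl(\sum_{l\in S_e}\mathbf 1_{\sigma_l},\mathbf 1_e\bigr)$ is a pack. It is *admissible* if no test refutes it.

**Lemma 4.3.** *If $\sigma$ is admissible, $(y,\tau)\in T$ and $y\le\chi_\sigma$, then $\tau=0$.*

*Proof.* Suppose that $\tau_e\ge1$. By monotonicity, $(\chi_\sigma,\mathbf 1_e)\in T$. Since packs have nonzero second component, (P2) yields a pack $(g,\mathbf 1_e)$ with $g\le\chi_\sigma$. By (P1), $g(D_l)$ is $1$ for $l\in S_e$ and $0$ otherwise. Hence $e$ refutes $\sigma$, a contradiction. ∎

### 4.2 From Conflict Structures to Hilbert Bases

**Proposition 4.4.** *Let $\Gamma$ be a conflict structure with at least one refuted selection. In time $(k^m\|\Gamma\|)^{O(1)}$ one can compute a nearly complete pair $(A,H)$, written in unary, such that $|\mathcal H(A)\setminus H|$ is the number of admissible selections.*

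We need three lemmas. Let $W$ be the set of matrices $w\in\mathbb Z^{m\times k}$ with $w_{e,l}=0$ whenever $l\in S_e$. For $y\in\mathbb N^D$ and $w\in W$ define
$$\mu(w)_e=\max_{l\in[k]}w_{e,l},\qquad F_l(y,w)=y(D_l)+\sum_{e}w_{e,l}.$$
As scopes are nonempty, $\mu(w)\in\mathbb N^m$. Now set
$$M_0=\bigl\{(y,w)\in\mathbb N^D\times W\ \big|\ (y,\mu(w))\in T\text{ and }F_l(y,w)\ge|\mu(w)|\text{ for all }l\bigr\},$$
$$M=\bigl\{(y,w)\in M_0\ \big|\ F_1(y,w)\equiv\dots\equiv F_k(y,w)\pmod 2\bigr\}.$$

The maxima occur only with nonnegative coefficients, on the smaller side of an inequality. Therefore $M_0$ is defined within $\mathbb N^D\times W$ by the linear inequalities
$$\sum_e c_e\,w_{e,j_e}\le c'\cdot y,\qquad\qquad \sum_e w_{e,j_e}\le F_l(y,w),\tag{1}$$
where $(j_1,\dots,j_m)$ ranges over $[k]^m$, $(c,c')$ over $\mathcal I$, and $l$ over $[k]$. There are at most $(|\mathcal I|+k)k^m$ of them. In particular, $M_0$ and $M$ are monoids.

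For $\tau\in\mathbb N^m$, let $\omega(\tau)\in W$ have entry $\tau_e$ at position $(e,l)$ if $l\notin S_e$, and entry $0$ otherwise. The map $\omega$ is additive. Consider the following vectors, where $\mathbf 1_{e,l}$ is a matrix unit.

| Vector | Defined for | Value of $(F_1,\dots,F_k)$ |
|---|---|---|
| $u_a=(\mathbf 1_a,0)$ | $a\in D_l$ | $\mathbf 1_l$ |
| $r_{a,e}=(\mathbf 1_a,-\mathbf 1_{e,l})$ | $a\in D_l$ and $l\notin S_e$ | $(0,\dots,0)$ |
| $v_{g,\tau}=(g,\omega(\tau))$ | $(g,\tau)\in G$ | $(\lvert\tau\rvert,\dots,\lvert\tau\rvert)$ |

The last entry follows from (P1), since $F_l(v_{g,\tau})=\operatorname{ld}_l(\tau)+\sum_{e:\,l\notin S_e}\tau_e=|\tau|$.

All these vectors lie in $M_0$. For the first two kinds we have $\mu=0$. For the third we have $\mu(\omega(\tau))\le\tau$, and $T$ is monotone. The vectors $r_{a,e}$ and $v_{g,\tau}$ also lie in $M$.

**Lemma 4.5.** *Every $(y,w)\in M_0$ is a sum of vectors from the table in which, for each $l$, exactly $F_l(y,w)-|\mu(w)|$ summands have the form $u_a$ with $a\in D_l$.*

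*Proof.* Let $\tau=\mu(w)$. By (P2), we can write $(y,\tau)=\sum_i(g^i,\tau^i)+(y',0)$ with packs $(g^i,\tau^i)$. By (P1), $y'(D_l)=y(D_l)-\operatorname{ld}_l(\tau)$.

Put $s=\omega(\tau)-w$. This matrix lies in $W$ and is nonnegative by the definition of $\mu$. We have
$$(y,w)=\sum_i v_{g^i,\tau^i}+(y',-s).$$
For each $l$,
$$\sum_e s_{e,l}=|\tau|-\operatorname{ld}_l(\tau)-\sum_e w_{e,l}=y'(D_l)-\bigl(F_l(y,w)-|\tau|\bigr),$$
and $F_l(y,w)-|\tau|\ge0$ because $(y,w)\in M_0$.

Hence we can assign $s_{e,l}$ tokens of $y'$ in block $D_l$ to each test $e$, using no token twice. A token of item $a$ assigned to $e$ contributes the summand $r_{a,e}$. Each of the remaining $F_l(y,w)-|\tau|$ tokens in $D_l$ contributes a summand $u_a$. These summands add up to $(y',-s)$. ∎

Let $K\subseteq M$ consist of all $r_{a,e}$, all $v_{g,\tau}$, and all vectors $p_{a,b}=u_a+u_b$ where $a$ and $b$ are possibly equal items of the same block. For a selection $\sigma$, let $x_\sigma=(\chi_\sigma,0)$. All $F_l$ take the value $1$ on $x_\sigma$, so $x_\sigma\in M$.

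**Lemma 4.6.** *The monoid $M$ is generated by $K$ and the vectors $x_\sigma$ with $\sigma$ admissible. Each of these $x_\sigma$ is irreducible in $M$.*

*Proof.* Decompose an element of $M$ as in Lemma 4.5. The number of summands $u_a$ has the same parity in all blocks. If it is even, these summands pair up into vectors $p_{a,b}$. If it is odd, we first collect one summand from each block into a vector $x_\sigma$ and then pair up the rest. So $K$ and all the $x_\sigma$ generate $M$.

Suppose that test $e$ refutes $\sigma$, and let $g=\sum_{l\in S_e}\mathbf 1_{\sigma_l}$. Then
$$x_\sigma=v_{g,\mathbf 1_e}+\sum_{l\notin S_e}r_{\sigma_l,e}\ \in\ \mathbb NK.\tag{2}$$
Thus only the admissible selections are needed.

Now let $\sigma$ be admissible and $x_\sigma=(y,w)+(y',w')$ with both summands in $M$. Since $y,y'\le\chi_\sigma$, Lemma 4.3 gives $\mu(w)=\mu(w')=0$, so $w\le0$ and $w'\le0$. From $w+w'=0$ we get $w=w'=0$.

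It follows that $F_l(y,w)=y(D_l)\in\{0,1\}$ for all $l$. These numbers have the same parity, so $y=0$ or $y=\chi_\sigma$. Hence one of the summands is zero. ∎

Let $H_0$ be the set of elements of $K$ that are irreducible in $M$.

**Lemma 4.7.**

1. *The irreducible elements of $M$ are those of $H_0$ and the $x_\sigma$ with $\sigma$ admissible, and these two sets are disjoint.*
2. *$H_0$ can be computed in time $(k^m\|\Gamma\|)^{O(1)}$.*
3. *Every $z\in M$ satisfies $2z\in\mathbb NH_0$. If some selection is refuted, then also $z\in\mathbb ZH_0$.*

*Proof.* Every generator in Lemma 4.6 has a nonzero, nonnegative first component. So $y(D)$ is positive on $M\setminus\{0\}$, and every element of $M$ is a sum of irreducible ones. Irreducible elements belong to every generating set.

The first component of each element of $K$ vanishes on some block, by (P1) and $k\ge2$, whereas $\chi_\sigma$ vanishes on none. Together with Lemma 4.6 this proves 1. It also shows that no $x_\sigma$ occurs as a summand of an element of $K$.

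Consequently $K\subseteq\mathbb NH_0$, and an element $z\in K$ is reducible if and only if $z-z'\in M$ for some $z'\in K\setminus\{z\}$. Membership in $M$ is tested directly from its definition, and $|K|\le|D|m+|G|+|D|^2$. This proves 2.

For 3, double the decomposition of Lemma 4.5 and use $2u_a=p_{a,a}$. This gives $2z\in\mathbb NK=\mathbb NH_0$. If $\rho$ is a refuted selection, then $x_\rho\in\mathbb NK$ by (2), and for every selection $\sigma$,
$$x_\sigma=x_\rho+\sum_l\bigl(p_{\sigma_l,\rho_l}-p_{\rho_l,\rho_l}\bigr)\in\mathbb ZK=\mathbb ZH_0 .$$
Hence all generators of $M$ lie in $\mathbb ZH_0$. ∎

*Proof of Proposition 4.4.* We express $M$ by equations in nonnegative unknowns. The inequality $w_{e,l}+y(D_l)\ge0$ holds for all vectors in the table, and so on $M_0$ by Lemma 4.5. We therefore use the unknowns $y_a$ and $w'_{e,l}=w_{e,l}+y(D_l)$, and substitute $w'_{e,l}-y(D_l)$ for $w_{e,l}$ throughout. The equations are:

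- $w'_{e,l}=y(D_l)$ for $l\in S_e$;
- each inequality of (1), turned into an equation by a slack unknown;
- $2h_l=F_1+F_l$ for $2\le l\le k$, with new unknowns $h_l$.

Since $F_l\ge0$ on $M_0$, each element of $M$ gives exactly one nonnegative integer solution, which depends linearly on it. Conversely, each such solution comes from an element of $M$.

The system has size $(k^m\|\Gamma\|)^{O(1)}$ in unary. Lemma 3.2 turns it into a sum system $A$, and we obtain a monoid isomorphism $\iota\colon M\to S(A)$. Let $H=\iota(H_0)$. The entries of these vectors are bounded by $(k^m\|\Gamma\|)^{O(1)}$. All claims now follow from Lemma 4.7. ∎

The assumption of a refuted selection is harmless. We can examine one arbitrary selection in advance, and if it is admissible, we already know that an admissible selection exists.

### 4.3 Two Reductions

The factor $k^m$ in Proposition 4.4 forces us to use few tests. In the first reduction both $k$ and $m$ depend only on the parameter.

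**Proposition 4.8.** *From an instance of Grid Tiling with $\kappa\ge3$ and $n\ge2$, one can compute in time $(\kappa n)^{O(1)}$ a conflict structure with $k=\kappa^2$ and $m=2\kappa(\kappa-1)$ whose admissible selections are exactly the solutions of the instance.*

*Proof.* The blocks are disjoint copies $D_l$ of the sets $R_l$. There is one test for each pair of adjacent cells, with that pair as its scope.

Colour the cells like a chessboard, so that each test $e$ has one black cell $i(e)$ and one white cell. For an item $a$ in either cell, let $\pi_e(a)\in[n]$ be the coordinate on which the two cells must agree. A black item $a$ and a white item $b$ of these cells *clash at $e$* if $\pi_e(a)\ne\pi_e(b)$.

*Inequalities.* Besides the load inequalities, $\mathcal I$ contains the following for every white cell $j$. Choose a set $Q$ of tests at $j$. For each $e\in Q$, choose a set $Z_e\subseteq[n]$ that is empty, a singleton, or all of $[n]$. The inequality is
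$$\sum_{e\in Q}\tau_e\ \le\ \sum_{e\in Q}y\bigl(\{a\in D_{i(e)}\mid\pi_e(a)\notin Z_e\}\bigr)+y(U),\tag{3}$$
where $U$ is the set of all $b\in D_j$ such that $\pi_e(b)\ne z$ for some $e\in Q$ and $z\in Z_e$. There are at most $(n+3)^4$ such inequalities per white cell.

**Claim.** *The inequalities (3) for $j$ hold if and only if one can choose, for each test $e$ at $j$, exactly $\tau_e$ pairs of tokens of $y$ clashing at $e$, so that each white token is used at most once in total and each black token at most once per test.*

To prove the claim, consider the network with the following arcs:

- from the source to each test $e$ at $j$, with capacity $\tau_e$;
- from $e$ to a node $(e,z)$ for each $z\in[n]$, with capacity $y(\{a\in D_{i(e)}\mid\pi_e(a)=z\})$;
- from $(e,z)$ to each $b\in D_j$ with $\pi_e(b)\ne z$, with infinite capacity;
- from each $b\in D_j$ to the sink, with capacity $y_b$.

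The required pairs exist if and only if some integral flow saturates all source arcs.

Take a minimum cut. Let $Q$ be the set of tests on its source side, and let $Z_e$ be the set of all $z$ with $(e,z)$ on its source side. Without increasing the capacity, we may assume that $Z_e=\emptyset$ for $e\notin Q$ and that the items on the source side are exactly those of $U$. If $|Z_e|\ge2$, then $U=D_j$, so we may also enlarge $Z_e$ to $[n]$. The capacity of a cut of this form is $\sum_{e\notin Q}\tau_e$, summed over the tests at $j$, plus the right-hand side of (3). The claim follows from the max-flow min-cut theorem.

*Packs.* Choose a black cell $i$, a nonempty set $Q$ of tests at $i$, and an item $a\in D_i$. For each $e\in Q$, choose a white item $b_e$ that clashes with $a$ at $e$. Finally, choose $|Q|-1$ arbitrary further items of $D_i$, with repetition allowed, which we call *fillers*. Let $g$ be the multiset of all chosen items and let $\tau=\sum_{e\in Q}\mathbf 1_e$. The packs are all pairs $(g,\tau)$ obtained in this way.

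A pack involves at most eight items, so there are at most $16kn^{16}$ packs. It has $|Q|$ tokens in $D_i$ and one token in the white cell of each $e\in Q$. Thus it meets the load inequalities with equality, and it lies in $T$ by the claim. It touches at most five of the at least nine blocks. This proves (P1).

For (P2), let $(y,\tau)\in T$ and choose clashing pairs at every white cell according to the claim. Group these pairs by their black token. A black token used by the set $Q$ of tests forms a pack with its white partners once we add $|Q|-1$ fillers. In a black cell $i$, the used tokens and the required fillers together number exactly $\operatorname{ld}_i(\tau)\le y(D_i)$. Hence the fillers can be taken from unused tokens. The leftover tokens form $y'$.

Finally, the packs with $\tau=\mathbf 1_e$ are exactly the pairs that clash at $e$. So a selection is admissible if and only if it solves the instance. ∎

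In the second reduction there are many small blocks, and each test handles a large group of variables.

**Proposition 4.9.** *From a sparse formula $\varphi$ with sufficiently many variables $n$, one can compute in time $2^{O(\sqrt{n\log n})}$ a conflict structure with $k^m\|\Gamma\|=2^{O(\sqrt{n\log n})}$ that has an admissible selection if and only if $\varphi$ is satisfiable.*

*Proof.* Let $\varphi$ have $k$ clauses, so that $n/3\le k\le3n$. The block $D_l$ consists of the literal occurrences in clause $l$. For a variable $x$, let $O_x^+$ and $O_x^-$ be the sets of its positive and negative occurrences.

Put $m=\lceil\sqrt{n/\log n}\,\rceil$ and $s=\lceil n/m\rceil$. Partition the variables into nonempty groups $V_1,\dots,V_m$ of size at most $s$. The scope $S_e$ is the set of clauses containing a variable of $V_e$. For large $n$ we have $|S_e|\le3s<k$.

*Inequalities.* Besides the load inequalities, $\mathcal I$ contains
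$$\tau_e\le\sum_{x\in Z}y(O_x^+)+\sum_{x\in V_e\setminus Z}y(O_x^-)\qquad(e\in[m],\ Z\subseteq V_e).$$
For a fixed $e$, these inequalities together say that
$$\tau_e\le\sum_{x\in V_e}\min\{y(O_x^+),\,y(O_x^-)\}.\tag{4}$$

*Packs.* The packs are the pairs $(g,\mathbf 1_e)$ in which $g$ consists of one item from each block $D_l$ with $l\in S_e$, and contains both a positive and a negative occurrence of some variable of $V_e$. They lie in $T$ and satisfy (P1).

For (P2), let $(y,\tau)\in T$. By (4), we can choose for each $e$ exactly $\tau_e$ disjoint pairs of tokens, each consisting of complementary occurrences of a variable of $V_e$. Pairs for different tests are disjoint because the groups are. The two tokens of a pair for $e$ lie in two different blocks of $S_e$.

To extend such a pair to a pack, we add one token from every other block of $S_e$. In block $l$, the tokens already used and those still required number exactly $\operatorname{ld}_l(\tau)\le y(D_l)$. So all pairs can be extended with unused tokens, and (P2) holds.

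A selection chooses one literal from each clause. It is refuted if and only if it contains two complementary literals. Hence an admissible selection exists if and only if $\varphi$ is satisfiable.

There are $k+O(m2^s)$ inequalities and at most $m3^{3s}$ packs. Both $s$ and $m\log k$ are $O(\sqrt{n\log n})$, which gives the stated bounds. ∎

*Proof of Theorem 4.1.* Suppose that $\mathrm{CHECK}$ is solvable in polynomial time on nearly complete pairs, and take an instance of Grid Tiling. After renaming values, $n$ is at most the input size. Instances with $\kappa<3$ or $n<2$ are solved by brute force.

For the other instances, Propositions 4.8 and 4.4 produce in time $2^{O(\kappa^2\log\kappa)}n^{O(1)}$ a nearly complete pair $(A,H)$ with $H\ne\mathcal H(A)$ if and only if the instance has a solution. Thus Grid Tiling is in FPT, and Lemma 2.1 gives $\mathrm{FPT}=\mathrm W[1]$.

For the second statement, Propositions 4.9 and 4.4 reduce satisfiability of a sparse formula with $n$ variables to a nearly complete pair. Both the time of the reduction and the size $N$ of the pair are at most $2^{c\sqrt{n\log n}}$, for an absolute constant $c\ge1$. The function $(\log N)^2/\log\log N$ is eventually increasing, so for large $n$,
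$$\frac{(\log N)^2}{\log\log N}\le\frac{c^2\,n\log n}{\frac12\log n}=2c^2n .$$
An algorithm with running time $O(N^{\varepsilon\log N/\log\log N})$ would therefore decide satisfiability in time $O(2^{2\varepsilon c^2n})$. For $\varepsilon\le\delta/(2c^2)$ this contradicts Lemma 2.2. ∎

Recall that the monoid $\mathbb NH$ is *normal* if $\mathbb NH=\operatorname{cone}(H)\cap\mathbb ZH$.

**Corollary 4.10.** *The lower bounds of Theorem 4.1 hold for deciding whether $\mathbb NH$ is normal, given $H$ and a matrix $A$ with $\operatorname{cone}(H)=C(A)$.*

*Proof.* For a nearly complete pair, $\operatorname{cone}(H)\cap\mathbb ZH=S(A)$. So $\mathbb NH$ is normal if and only if $H$ generates $S(A)$. Since $H\subseteq\mathcal H(A)$, this holds if and only if $H=\mathcal H(A)$. ∎

## 5 Enumeration Complexity

We now turn to computing the basis, and ask which equations make this task hard.

An *equation type* is an expression $a_1\xi_1+\dots+a_r\xi_r=0$ with nonzero integer coefficients. It is *additive* if $r\ge3$ and both signs occur among the coefficients. For a finite set $B$ of types, a *$B$-system* consists of equations obtained from types in $B$ by replacing each $\xi_i$ with an unknown or with the constant $0$. Let $\mathrm{ENUM}(B)$ be the restriction of $\mathrm{ENUM}$ to $B$-systems.

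**Theorem 5.1.** *Let $B$ be a finite set of equation types.*

- *If $B$ contains no additive type, then $\mathrm{ENUM}(B)$ is solvable in time polynomial in the input size.*
- *If $B$ contains an additive type, then $\mathrm{ENUM}(B)$ has no output-polynomial algorithm unless $\mathrm{FPT}=\mathrm W[1]$. Under ETH, it is not solvable in time $O(N^{\varepsilon\log N/\log\log N})$ for some $\varepsilon>0$.*

*The lower bounds remain valid if the extreme rays of $C(A)$ are supplied with the input. They also remain valid if the algorithm may output any finite generating set of $S(A)$, with $N$ still defined by the size of $\mathcal H(A)$.*

Since $\xi_1+\xi_2-\xi_3=0$ is additive, the lower bounds apply in particular to $\mathrm{ENUM}$ itself.

*Proof.* Suppose first that $B$ contains no additive type. Then every equation is trivial, or forces its unknowns to be zero, or has the form $\alpha x=\beta y$ with $\alpha,\beta>0$ and distinct unknowns $x,y$. Equations of the last kind define a graph on the unknowns.

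On a connected component of this graph, a solution is determined by any one of its coordinates. Propagating along a spanning tree and checking the remaining equations shows whether the component has a nonzero solution. If it does, its solutions are the multiples of one primitive positive vector, which has polynomial bit length. These vectors, at most one per component, form the Hilbert basis.

Now suppose that $B$ contains an additive type. By substituting zeros and, if necessary, multiplying by $-1$, we can write equations $\alpha\xi_1+\beta\xi_2=\gamma\xi_3$ for some fixed $\alpha,\beta,\gamma>0$.

Let $(A,H)$ be a nearly complete pair. For each unknown $x$, add unknowns $x'$ and $x''$ with the equations $\alpha x'=\gamma x$ and $\beta x''=\gamma x$. Replace each equation $x+y=z$ by $\alpha x'+\beta y''=\gamma z$. The result is a $B$-system $A'$.

A vector of values for the old unknowns extends to a solution of $A'$ if and only if it lies in $S(A)$ and all its entries are divisible by
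$$\lambda=\operatorname{lcm}\bigl(\alpha/\gcd(\alpha,\gamma),\ \beta/\gcd(\beta,\gamma)\bigr).$$
These vectors form the set $\lambda S(A)$, and the extension is unique. Hence
$$x\mapsto\bigl(\lambda x,\ \lambda\gamma x/\alpha,\ \lambda\gamma x/\beta\bigr)$$
is an isomorphism from $S(A)$ to $S(A')$.

Let $H'$ be the image of $H$. Then $H'=\mathcal H(A')$ if and only if $H=\mathcal H(A)$. Moreover, $\operatorname{cone}(H')=C(A')$, so the extreme rays of $C(A')$ can be read off in polynomial time. They are spanned by those $h\in H'$ for which the columns of $A'$ in the support of $h$ have a one-dimensional kernel.

Assume that an algorithm computes a generating set in time $t(N)$, where $t$ is a polynomial or a constant multiple of $N^{\varepsilon\log N/\log\log N}$. Let $N_0$ be the total size of $A'$, the list of extreme rays and $H'$. Run the algorithm for $t(N_0)$ steps.

- If it does not halt, then $H'\ne\mathcal H(A')$.
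- If it halts, then $\mathcal H(A')$ is the set of minimal nonzero vectors in its output, and we compare this set with $H'$.

This decides $\mathrm{CHECK}$ on $(A,H)$ in time polynomial in $t(N_0)$ and $N_0$, and $N_0$ is polynomial in the size of $(A,H)$. If $t$ is a polynomial, Theorem 4.1 gives $\mathrm{FPT}=\mathrm W[1]$. In the other case it contradicts ETH, provided $\varepsilon$ is small enough. ∎

## 6 Conclusion

We have shown that Hilbert bases of linear Diophantine systems can be neither verified in polynomial time nor listed in output-polynomial time, unless $\mathrm{FPT}=\mathrm W[1]$. Under ETH both tasks require time $N^{\Omega(\log N/\log\log N)}$. When the constant $0$ is available, a single equation type with three terms of mixed sign suffices for hardness, and all other sets of types are easy.

The hardness is arithmetic. In our instances the cone and the lattice are known in advance, and Lemma 4.5 gives a short list of generators for the monoid $M_0$. Only the parity conditions that define $M$ create generators that are hard to find.

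Our reductions do not run in polynomial time, because the description (1) has $k^m$ inequalities for each condition. They therefore do not decide whether $\mathrm{CHECK}$ is coNP-hard, and we do not know whether it has a quasipolynomial algorithm. A second open case is that of simplicial cones, which correspond to systems of congruences. Our construction does not apply to them, since it relies on cones with many more facets than dimensions.
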